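\documentclass{amsart}

\usepackage{amssymb}

\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\NN{\mathbb N}
\def\one{{\bf 1}}
\def\bom{{\boldsymbol\omega}}
\def\II{{\mathcal I}}
\def\KG{\mathop{\mathrm{KG}}\nolimits}
\def\cov{\mathop{\mathrm{cov}}\nolimits}
\def\Inf{\mathop{\mathrm{Inf}}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\step}[1]{\medskip\noindent{\bf Step~#1.}\ }

\begin{document}

\title[Covering Kneser graphs]{Covering Kneser graphs by graphs of smaller fractional chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lov\'asz's theorem implies that, for $\alpha>2$, the number of bipartite graphs needed to cover the edges of the Kneser graph $\KG(\alpha k,k)$ tends to infinity with $k$. In this paper we show that the same is true for covers by graphs of fractional chromatic number at most $\beta$, for every $\beta<\alpha$. This range of $\beta$ is best possible, and the result answers a question of Gujgiczer, Marits, and Ozeki. As a consequence, there are graphs of any approximately prescribed fractional chromatic number which have Ramsey graphs of almost the same fractional chromatic number.

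The proof combines a spectral bound with Friedgut's junta theorem, two regularity lemmas, and Ramsey's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph. Its \emph{fractional chromatic number} $\chi_f(G)$ is the smallest real number $\beta$ for which some random independent set contains each vertex with probability at least $1/\beta$. Given $\beta\geq 2$, the \emph{cover number} $\cov_\beta(G)$ is the smallest number of subgraphs of fractional chromatic number at most $\beta$ that together contain all edges of $G$. The \emph{Kneser graph} $\KG(n,k)$ has the $k$-subsets of $\{1,\ldots,n\}$ as vertices, and two of them are adjacent if they are disjoint.

A graph satisfies $\chi_f\leq 2$ precisely when it is bipartite, and Harary, Hsu, and Miller~\cite{hhm} showed that $\cov_2(G)=\lceil\log_2\chi(G)\rceil$. For a general $\beta$ there are two elementary bounds,
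\begin{equation}\label{bounds}
\frac{\log\chi_f(G)}{\log\beta}\leq \cov_\beta(G)\leq\left\lceil\frac{\log\chi(G)}{\log\lfloor\beta\rfloor}\right\rceil.
\end{equation}
The first is obtained by intersecting independently chosen independent sets, and the second by writing the colors in base $\lfloor\beta\rfloor$. They can be arbitrarily far apart. If $n\geq 2k$, then $\KG(n,k)$ has fractional chromatic number $n/k$ (cf.~\cite{su}), while its chromatic number equals $n-2k+2$ by Lov\'asz's theorem~\cite{lovasz}. So for the graphs $\KG(\alpha k,k)$, where $\alpha>\beta$ is a fixed rational number, the lower bound in~(\ref{bounds}) is constant and the upper bound tends to infinity. Recently Gujgiczer, Marits, and Ozeki~\cite[Section~6]{gmo} posed a list of questions on the asymptotic behavior of cover numbers, one of which concerns $\cov_\beta(\KG(\alpha k,k))$ for $\alpha>\beta>2$. Since each graph with $\chi_f(G)\leq\alpha$ has a homomorphism to some $\KG(\alpha k,k)$, this is the problem of whether $\cov_\beta$ is bounded on the class of all such graphs.

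Some small values of $\beta$ can be treated with shift graphs. Any edge coloring of a large shift graph contains a monochromatic shift graph, and the limiting fractional chromatic numbers of these graphs were studied by Trotter and Winkler~\cite{tw}. In this way one sees, for example, that $\cov_\beta$ is unbounded if $\beta<4\leq\alpha$. However, no shift graph has fractional chromatic number above $4$, so this argument says nothing for $\beta\geq 4$. Our main theorem settles the problem for all $\alpha$ and $\beta$.

\begin{thm}\label{main}
Let $\alpha>\beta\geq 2$ be real numbers and let $c\geq 1$ be an integer. If $k$ is sufficiently large and $n\geq\alpha k$, then in any coloring of the edges of $\KG(n,k)$ with $c$ colors, the edges of some color form a graph of fractional chromatic number bigger than $\beta$. That is, $\cov_\beta(\KG(n,k))>c$.
\end{thm}

The assumption $\alpha>\beta$ cannot be weakened, since $\cov_\beta(\KG(n,k))=1$ whenever $2k\leq n\leq\beta k$. We do not claim any explicit rate of growth. We also do not consider the stronger question from~\cite{gmo}, in which only the clique number of the covering graphs is bounded.

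Another reason to study the problem comes from Ramsey theory. A graph $H$ is \emph{$c$-Ramsey} for $G$ if each coloring of its edges with $c$ colors contains a monochromatic copy of $G$. In that case $\chi(H)>(\chi(G)-1)^c$. Burr, Erd\H{o}s, and Lov\'asz~\cite{bel} conjectured that for two colors and for each value of $\chi(G)$ this bound is sharp for some $G$, which was proved by Zhu~\cite{zhu}. It follows from Theorem~\ref{main} that the fractional chromatic number obeys no bound of this kind.

\begin{cor}\label{ramsey}
Let $\alpha>\beta\geq 2$ and $c\geq 1$. Then there exist graphs $G$ and $H$ such that $H$ is $c$-Ramsey for $G$ and $\beta<\chi_f(G)\leq\chi_f(H)\leq\alpha$.
\end{cor}

The questions in~\cite{gmo} are asked also for the graphs $U(m,r)$, which are universal for local colorings~\cite{local} (see Section~2 for the definition). Here the answer is different, and it follows quickly from~\cite{tw}.

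\begin{prop}\label{local}
Let $r\geq 3$. If $\beta\geq 3$, then $\cov_\beta(U(m,r))\leq\binom{r-1}{2}$ for all $m$. If $2\leq\beta<3$, then $\cov_\beta(U(m,r))$ tends to infinity with $m$.
\end{prop}

If we pick one independent set for each color in Theorem~\ref{main}, then their intersection is an intersecting family. Such families are known to be governed by few coordinates~\cite{ds,df}. The difficulty is that the individual independent sets need not have any such structure. We replace them by functions of few coordinates, in such a way that different colors use disjoint sets of coordinates once a bounded common set has been fixed. This is repeated many times, with disjoint common sets. A spectral bound and Ramsey's theorem then provide two of these approximations that are compatible in all colors at once, which yields an edge with no color. The known results that we need are collected in Section~2. All proofs are in Section~3.

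\section{Notation and auxiliary theorems}

The material of this section is divided into three parts. We write $[n]=\{1,\ldots,n\}$, and $\one(\cdot)$ is the indicator of an event. All probability spaces are finite. A subscript at $\EE$ or $\PP$ lists the random variables involved, which are independent unless their joint distribution is specified.

\subsection*{Graph theory}

If $G$ has a homomorphism to $H$, then $\chi_f(G)\leq\chi_f(H)$. The \emph{direct product} $G\times H$ has vertex set $V(G)\times V(H)$, and two pairs are adjacent if they are adjacent in both coordinates. Both projections are homomorphisms.

\begin{thm}[\cite{zhu}]\label{zhu}
For all graphs $G$ and $H$ we have $$\chi_f(G\times H)=\min\{\chi_f(G),\chi_f(H)\}.$$
\end{thm}

The vertices of $U(m,r)$ are the pairs $(a,A)$, where $a\in[m]$ and $A$ is an $(r-1)$-subset of $[m]\setminus\{a\}$. Vertices $(a,A)$ and $(b,B)$ are adjacent if $a\in B$ and $b\in A$. The next theorem is needed only for Proposition~\ref{local}.

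\begin{thm}[\cite{tw}]\label{tw}
Let $\lambda>1/3$ and let $N$ be sufficiently large. If events $E_{ab}$, $1\leq a<b\leq N$, are given in some probability space, then $\PP(E_{ab}\setminus E_{bd})<\lambda$ for some $a<b<d$.
\end{thm}

\subsection*{Boolean functions}

Let $V$ be a finite set and let $2^V$ be the family of its subsets. We use $\mu_q^V$ to denote the distribution of a random subset that contains the elements of $V$ independently, each with probability $q$. A function $g$ on $2^V$ \emph{depends only on} $P\subseteq V$ if $g(x)=g(x\cap P)$ for all $x$. A family $\mathcal A\subseteq 2^V$ is \emph{increasing} if it is closed under taking supersets. The \emph{total influence} $\Inf_q(\mathcal A)$ is the expected number, for $x\sim\mu_q^V$, of elements $v\in V$ such that precisely one of $x\cup\{v\}$ and $x\setminus\{v\}$ belongs to $\mathcal A$. For an increasing family, the Margulis--Russo formula (cf.~\cite[Section~3]{ds}) states that
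\begin{equation}\label{russo}
\frac{d}{dq}\,\mu_q^V(\mathcal A)=\Inf_q(\mathcal A).
\end{equation}
The following result is Friedgut's junta theorem~\cite{junta}, in its version for biased measures (see also~\cite[Section~3]{ds}).

\begin{thm}\label{junta}
For all $\zeta,K,\delta>0$ there is an integer $M$ with the following property. If $\zeta\leq q\leq 1/2$ and $\mathcal A\subseteq 2^V$ satisfies $\Inf_q(\mathcal A)\leq K$, then there is a function $2^V\to\{0,1\}$ that depends only on a set of at most $M$ elements and differs from the indicator of $\mathcal A$ on a family of $\mu_q^V$-measure at most $\delta$.
\end{thm}

Norms are taken in $L^2(\mu_q^V)$. Let $\tilde f$ be the conditional expectation of a function $f$ with respect to a partition of $2^V$, and let $\hat f$ be its conditional expectation with respect to a finer partition. As both are orthogonal projections of $f$, we have
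\begin{equation}\label{pyth}
\|\hat f-\tilde f\|^2=\|\hat f\|^2-\|\tilde f\|^2.
\end{equation}

\subsection*{A spectral bound}

Let $0<p\leq 1/2$. We use $\nu_p^V$ to denote the distribution of a random pair $(x,y)$ of disjoint subsets of $V$, in which each element, independently of the others, is put in $x$ with probability $p$, in $y$ with probability $p$, and in neither of them otherwise. Both marginals equal $\mu_p^V$. The next lemma is the weighted form of Hoffman's bound that is used in~\cite{measure}.

\begin{lemma}\label{hoffman}
If $g:2^V\to[0,1]$ has mean $m$ with respect to $\mu_p^V$, then
$$\EE_{(x,y)\sim\nu_p^V}\,g(x)g(y)\geq\frac{m(m-p)}{1-p}.$$
\end{lemma}
\begin{proof}
Let $\lambda:=p/(1-p)\leq 1$. The left-hand side equals $\langle g,Tg\rangle$, where the self-adjoint operator $T$ on $L^2(\mu_p^V)$ is a tensor power of
$\left[\begin{smallmatrix}1-\lambda&\lambda\\1&0\end{smallmatrix}\right]$.
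This matrix has eigenvalues $1$ and $-\lambda$, so no eigenvalue of $T$ is smaller than $-\lambda$. Since $T$ fixes the constants and $g^2\leq g$, we get $\langle g,Tg\rangle\geq m^2-\lambda(m-m^2)=m(m-p)/(1-p)$.
\end{proof}

\section{Proofs}

We first dispose of the graphs $U(m,r)$.

\begin{proof}[Proof of Proposition~\ref{local}]
Write $A_s$ for the $s$-th smallest element of $A$. For $1\leq s<t\leq r-1$ let $G_{s,t}$ be the spanning subgraph whose edges are the pairs $\{(a,A),(b,B)\}$ with $b\in\{A_s,A_t\}$ and $a\in\{B_s,B_t\}$. These $\binom{r-1}{2}$ graphs cover all edges. Let $\pi$ be a uniformly random permutation of $[m]$. The vertices $(a,A)$ with $\pi(a)>\max\{\pi(A_s),\pi(A_t)\}$ form an independent set in $G_{s,t}$, which contains each vertex with probability $1/3$. This proves the first claim.

Now let $\beta<3$, and suppose that for some $c$ and for arbitrarily large $m$ the edges of $U(m,r)$ can be colored with $c$ colors so that each color class has $\chi_f\leq\beta$. Fix a set $F\subseteq[m]$ with $r-3$ elements. For $a<b<d$ outside $F$ put $v_{abd}:=(b,\{a,d\}\cup F)$. If $a<b<d<e$, then $v_{abd}$ and $v_{bde}$ are adjacent. By Ramsey's theorem for $4$-subsets, there is an arbitrarily large set $S\subseteq[m]\setminus F$ on which all these edges have the same color. Take a random independent set $I$ of this color class that contains each vertex with probability at least $1/\beta$. For $a<b$ in $S$ let $E_{ab}$ be the event that $v_{abd}\in I$ for some $d\in S$ with $d>b$. If $v_{abd}\in I$, then $E_{ab}$ holds and $E_{bd}$ does not. Hence $\PP(E_{ab}\setminus E_{bd})\geq 1/\beta>1/3$ for all $a<b<d$ in $S$, which contradicts Theorem~\ref{tw}.
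\end{proof}

In the rest of the paper $\Omega_1,\ldots,\Omega_c$ are probability spaces, and $\bom=(\omega_1,\ldots,\omega_c)$ is a random element of their product. Whenever we average a function on $\Omega_i\times 2^V$, the variable $\omega$ is a random element of $\Omega_i$.

We continue with two regularity lemmas, in both of which $0<q<1$ and $x\sim\mu_q^V$. They are proved by the standard energy increment argument (see~\cite{fr} for a related regularity argument in Kneser graphs). The first one says that, once a bounded set of coordinates is fixed, a map with few values is almost independent of every small set of further coordinates.

\begin{lemma}\label{reg1}
Let $\sigma:2^V\to[D]$, $C_0\subseteq V$, $T\geq 1$, and $\delta>0$. Then there is a set $C$ with $C_0\subseteq C\subseteq V$ and $|C|\leq|C_0|+TD/\delta^2$ that has the following property. Let $(a,u)$ be distributed as $(\sigma(x),x\cap C)$ and let $y\sim\mu_q^{V\setminus C}$. If $F\subseteq V$, $|F|\leq T$, and $\varphi_1,\ldots,\varphi_D:2^V\to[0,1]$ depend only on $C\cup F$, then
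$$\big|\EE_x\,\varphi_{\sigma(x)}(x)-\EE_{(a,u),y}\,\varphi_a(u\cup y)\big|\leq\delta.$$
\end{lemma}
\begin{proof}
For $C\subseteq V$ and $b\in[D]$ let $\pi_b^C$ be the conditional expectation of $\one(\sigma(x)=b)$ given $x\cap C$. The sum $\sum_b\|\pi_b^C\|^2$ lies in $[0,1]$. Start with $C=C_0$. As long as the addition of at most $T$ elements to $C$ raises this sum by more than $\delta^2/D$, add them. This happens at most $D/\delta^2$ times. For the final set $C$, the difference in the statement equals $\sum_b\EE_x(\pi_b^{C\cup F}-\pi_b^C)\varphi_b$. By the Cauchy--Schwarz inequality and~(\ref{pyth}), its absolute value is at most
\[
\sum_b\|\pi_b^{C\cup F}-\pi_b^C\|\leq\Big(D\sum_b\big(\|\pi_b^{C\cup F}\|^2-\|\pi_b^C\|^2\big)\Big)^{1/2}\leq\delta.\qedhere
\]
\end{proof}

The second lemma approximates whole families of functions, which may be arbitrarily large. It uses a growth function, as in the strong regularity lemma of~\cite{afks}.

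\begin{lemma}\label{reg2}
For any $c\geq 1$, $\delta>0$, and $\Lambda:\NN\to\NN$ there is an integer $D_0$ with the following property. Given functions $f_i:\Omega_i\times 2^V\to[0,1]$, $i\in[c]$, there exist an integer $D\leq D_0$, a map $\sigma:2^V\to[D]$, sets $Q_i(\omega)\subseteq V$ of size at most $D$, and functions $\gamma_i^a:\Omega_i\times2^V\to[0,1]$, $a\in[D]$, such that
\begin{enumerate}
\item[(i)] $\gamma_i^a(\omega,\cdot)$ depends only on $Q_i(\omega)$,
\item[(ii)] the function $\tilde f_i(\omega,x):=\gamma_i^{\sigma(x)}(\omega,x)$ satisfies
$|\EE_{\omega,x}(f_i-\tilde f_i)\varphi|\leq\delta$
for every admissible $\varphi:\Omega_i\times 2^V\to[0,1]$.
\end{enumerate}
Here $\varphi$ is called admissible if there are a map $\tau:2^V\to\{0,1\}^c$ and sets $F(\omega)\subseteq V$ of size at most $\Lambda(D)$ such that $\varphi(\omega,x)$ is determined by $\omega$, $\sigma(x)$, $\tau(x)$, and $x\cap F(\omega)$.
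\end{lemma}
\begin{proof}
A \emph{scheme of size $D$} consists of a map $\sigma$ on $2^V$ with at most $D$ values, and of sets $Q_i(\omega)\subseteq V$ of size at most $D$, where $i\in[c]$ and $\omega\in\Omega_i$. Given a scheme, let $\tilde f_i(\omega,\cdot)$ be the conditional expectation of $f_i(\omega,\cdot)$ given $\sigma(x)$ and $x\cap Q_i(\omega)$. The \emph{energy} of the scheme is $\sum_i\EE_\omega\|\tilde f_i(\omega,\cdot)\|^2\in[0,c]$. Let $e(D)$ be the largest energy of a scheme of size $D$, and put $D^+:=2^cD+\Lambda(D)$. Among the first $\lfloor c/\delta^2\rfloor+1$ terms of the increasing sequence $1,1^+,(1^+)^+,\ldots$ there is a term $D$ with
\begin{equation}\label{stable}
e(D^+)\leq e(D)+\delta^2.
\end{equation}
Let $D_0$ be the last of these terms. Fix a scheme of size $D$ with energy $e(D)$, and label the values of its map $\sigma$ by elements of $[D]$. Define $\gamma_i^a(\omega,x)$ as the common value of $\tilde f_i(\omega,x')$ over all $x'$ with $\sigma(x')=a$ and $x'\cap Q_i(\omega)=x\cap Q_i(\omega)$, and as $0$ if there is no such $x'$. Then (i) holds and $\tilde f_i(\omega,x)=\gamma_i^{\sigma(x)}(\omega,x)$.

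Fix $i$ and an admissible $\varphi$. If we replace $\sigma$ by $(\sigma,\tau)$, and $Q_i(\omega)$ by $Q_i(\omega)\cup F(\omega)$ for this index $i$, then we obtain a scheme of size $D^+$. Denote its conditional expectations by $\hat f_1,\ldots,\hat f_c$. All partitions have been refined, so (\ref{pyth}) and~(\ref{stable}) imply that $\EE_{\omega,x}(\hat f_i-\tilde f_i)^2\leq\delta^2$. Moreover, $\EE_{\omega,x}f_i\varphi=\EE_{\omega,x}\hat f_i\varphi$, since $\varphi(\omega,\cdot)$ is constant on the parts of the refined partition. The Cauchy--Schwarz inequality gives~(ii).
\end{proof}

From now on $\alpha>\beta\geq 2$ and $c$ are fixed. We choose $p_0$ and $p$, and define $m_0$ and $\theta$, so that
\begin{equation}\label{constants}
\frac1\alpha<p_0<p<\frac1\beta,\qquad m_0:=\frac12\Big(p+\frac1\beta\Big),\qquad \theta:=m_0(m_0-p).
\end{equation}
Note that $p<1/2$ and $0<\theta\leq 1/\beta-m_0$. The next lemma is the place where the inequality $p<1/\beta$ is exploited.

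\begin{lemma}\label{pair}
There is an integer $R$, which depends only on $c$ and $\theta$, with the following property. Suppose that for all $i\in[c]$ and $s\in[R]$ a function $g_i^s:\Omega_i\times 2^V\to[0,1]$ satisfies $\EE_{\omega,\,x\sim\mu_p^V}\,g_i^s(\omega,x)\geq m_0$. Then there exist $s<t$ such that
$$\kappa_i(s,t):=\EE_{\omega,\,(x,y)\sim\nu_p^V}\,g_i^s(\omega,x)g_i^t(\omega,y)\geq\frac\theta2\qquad\textrm{for all}\ i\in[c].$$
\end{lemma}
\begin{proof}
Let $\ell:=\lceil2/\theta\rceil$, and let $R$ be such that each coloring of the pairs in $[R]$ with $c$ colors has a monochromatic $\ell$-subset. Note that $\kappa_i(s,t)=\kappa_i(t,s)$. If the conclusion fails, color each pair $\{s,t\}$ by some $i$ with $\kappa_i(s,t)<\theta/2$. Let $S$ be an $\ell$-subset all of whose pairs have color $i$, and put $g:=\ell^{-1}\sum_{s\in S}g_i^s$. Then
$$\EE_{\omega,(x,y)}\,g(\omega,x)g(\omega,y)=\frac1{\ell^2}\sum_{s,t\in S}\kappa_i(s,t)<\frac1\ell+\frac\theta2\leq\theta.$$
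On the other hand, let $m(\omega)$ be the mean of $g(\omega,\cdot)$, so that $m:=\EE_\omega m(\omega)\geq m_0$. By Lemma~\ref{hoffman} and convexity, the left-hand side is at least $m(m-p)/(1-p)\geq\theta$, a contradiction.
\end{proof}

Suppose now that the edges of $\KG(n,k)$ are colored with colors $1,\ldots,c$, and that each color class, viewed as a spanning subgraph, has fractional chromatic number at most $\beta$. Let $\Omega_i$ be the set of all independent sets of the $i$-th color class, with a distribution under which each vertex is covered with probability at least $1/\beta$. For $\bom\in\Omega_1\times\cdots\times\Omega_c$ define the increasing family
$$\II(\bom):=\{x\subseteq[n]\ :\ x\ \textrm{contains a member of}\ \omega_1\cap\cdots\cap\omega_c\}.$$
An edge between two members of $\omega_1\cap\cdots\cap\omega_c$ would have no color. Therefore
\begin{equation}\label{intersecting}
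\II(\bom)\ \textrm{does not contain two disjoint sets}.
\end{equation}
For $\omega\in\Omega_i$ and $x\subseteq[n]$ put $f_i(\omega,x):=1$ if $|x|\geq k$ and the set of the $k$ smallest elements of $x$ belongs to $\omega$. Otherwise put $f_i(\omega,x):=0$. Then
\begin{align}
\label{dense}\EE_\omega f_i(\omega,x)&\geq1/\beta&&\textrm{if}\ |x|\geq k,\\
\label{inside}\prod_{i=1}^cf_i(\omega_i,x)&=0&&\textrm{if}\ x\notin\II(\bom).
\end{align}
The next proposition replaces the functions $f_i$ by functions of few coordinates, while (\ref{dense}) and~(\ref{inside}) remain approximately true.

\begin{prop}\label{key}
For each $\varepsilon\in(0,1)$ there is an integer $N(\varepsilon)$, independent of $n$, $k$, and the coloring, with the following property. Suppose that $V\subseteq[n]$ satisfies
\begin{equation}\label{large}
\mu_{p_0}^V\{x\ :\ |x|<k\}\leq\frac{\varepsilon}{16c^2}.
\end{equation}
Then there exist sets $u\subseteq C\subseteq V$, sets $P_i(\omega)\subseteq W:=V\setminus C$, and functions $g_i:\Omega_i\times2^W\to[0,1]$, such that the following holds for $x\sim\mu_p^W$ and all $i\in[c]$.
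\begin{enumerate}
\item[(i)] The sets $C$ and $P_i(\omega)$ have at most $N(\varepsilon)$ elements, and $g_i(\omega,\cdot)$ depends only on $P_i(\omega)$.
\item[(ii)] $\PP_\omega\big(v\in P_i(\omega)\big)\leq\varepsilon$ for all $v$, and $\PP_\bom\big(P_i(\omega_i)\cap P_j(\omega_j)\neq\emptyset\big)\leq\varepsilon$ for all $j\neq i$.
\item[(iii)] $\EE_{\omega,x}\,g_i(\omega,x)\geq1/\beta-\varepsilon$.
\item[(iv)] $\EE_{\bom,x}\,\one\big(u\cup x\notin\II(\bom)\big)\prod_{j=1}^cg_j(\omega_j,x)\leq\varepsilon$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\delta:=\varepsilon/(16c^2)$. There are five steps. The first one is the argument of Dinur and Safra~\cite{ds}, applied to all families $\II(\bom)$ at once.

\step{1} There exist $q\in[p_0,p]$, an integer $M$ that depends only on $p_0,p,\delta$, and functions $h(\bom,\cdot):2^V\to\{0,1\}$, such that $h(\bom,\cdot)$ depends only on a set $J(\bom)$ of at most $M$ elements and
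\begin{equation}\label{approx}
\EE_{\bom,\,x\sim\mu_q^V}\,\big|h(\bom,x)-\one\big(x\notin\II(\bom)\big)\big|\leq2\delta.
\end{equation}

Let $\mathcal A(\bom):=\II(\bom)\cap2^V$. By~(\ref{russo}), $\int_{p_0}^p\EE_\bom\Inf_q(\mathcal A(\bom))\,dq\leq1$. So there is $q\in[p_0,p]$ with $\EE_\bom\Inf_q(\mathcal A(\bom))\leq1/(p-p_0)$. By Markov's inequality, with probability at least $1-\delta$ we have $\Inf_q(\mathcal A(\bom))\leq1/(\delta(p-p_0))$. For such $\bom$ let $1-h(\bom,\cdot)$ be the function provided by Theorem~\ref{junta}. For the remaining $\bom$ let $h(\bom,\cdot):=0$. Then (\ref{approx}) holds.

In Steps~2--4 we assume that $x\sim\mu_q^V$. Apply Lemma~\ref{reg2} to the restrictions of $f_1,\ldots,f_c$, with
$$\Lambda(D):=\left\lceil\frac{cD^2}{\delta}+\frac{(cD+M)D}{\delta^2}\right\rceil.$$
We obtain $D\leq D_0$, $\sigma$, $Q_i(\omega)$, $\gamma_i^a$, and $\tilde f_i$. Define $N(\varepsilon):=\Lambda(D_0)$.

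\step{2} We have
\begin{equation}\label{replaced}
\EE_{\bom,x}\,h(\bom,x)\prod_{i=1}^c\tilde f_i(\omega_i,x)\leq(c+2)\delta.
\end{equation}

By (\ref{inside}) and~(\ref{approx}), the same expression with $f_i$ in place of $\tilde f_i$ is at most $2\delta$. We replace the factors one at a time. To replace the $i$-th factor, fix all $\omega_j$ with $j\neq i$ and consider
$$\varphi(\omega_i,x):=h(\bom,x)\prod_{j<i}\tilde f_j(\omega_j,x)\prod_{j>i}f_j(\omega_j,x).$$
This function is admissible. Indeed, let $\tau(x)$ record the values $f_j(\omega_j,x)$ for $j>i$, and let $F(\omega_i):=J(\bom)\cup\bigcup_{j<i}Q_j(\omega_j)$, which has at most $cD+M\leq\Lambda(D)$ elements. Hence each replacement changes the expectation by at most $\delta$, and (\ref{replaced}) follows.

\step{3} We choose the set $C$.

Let $C_0$ consist of all $v\in V$ such that $\PP_\omega(v\in Q_i(\omega))>\delta/D$ for some $i$. Since $|Q_i(\omega)|\leq D$, we have $|C_0|\leq cD^2/\delta$. Apply Lemma~\ref{reg1} to $\sigma$ and $C_0$ with $T:=cD+M$. The resulting set satisfies $|C|\leq\Lambda(D)\leq N(\varepsilon)$. Let $(a,u)$ and $y\sim\mu_q^W$ be as in that lemma, and define
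\begin{align*}
m_i(a,u)&:=\EE_{\omega,y}\,\gamma_i^a(\omega,u\cup y),\\
b(a,u)&:=\EE_{\bom,y}\,\one\big(u\cup y\notin\II(\bom)\big)\prod_{i=1}^c\gamma_i^a(\omega_i,u\cup y).
\end{align*}
For a fixed $\bom$, the functions $\varphi_a:=h(\bom,\cdot)\prod_i\gamma_i^a(\omega_i,\cdot)$ depend only on the set $J(\bom)\cup\bigcup_iQ_i(\omega_i)$, which has at most $T$ elements. So Lemma~\ref{reg1} and~(\ref{replaced}) give
$$\EE_{(a,u),\bom,y}\,h(\bom,u\cup y)\prod_{i=1}^c\gamma_i^a(\omega_i,u\cup y)\leq(c+3)\delta.$$
Here $u\cup y$ has distribution $\mu_q^V$ and is independent of $\bom$. Therefore (\ref{approx}) implies that
\begin{equation}\label{error}
\EE_{(a,u)}\,b(a,u)\leq(c+5)\delta.
\end{equation}

\step{4} There is a pair $(a,u)$ such that $b(a,u)\leq\varepsilon/2$ and $m_i(a,u)\geq1/\beta-\varepsilon$ for all~$i$.

Fix $i$. Let $S$ be the set of pairs with $m_i(a,u)<1/\beta-\varepsilon$, and let $\rho$ be its probability. The function $\varphi(x):=\one\big((\sigma(x),x\cap C)\in S\big)$ has mean $\rho$, and it is admissible because $|C|\leq\Lambda(D)$. Since $q\geq p_0$, it follows from~(\ref{large}) that $\PP_x(|x|<k)\leq\delta$. Hence (\ref{dense}) yields $\EE_{\omega,x}f_i\varphi\geq\rho/\beta-\delta$, and consequently $\EE_{\omega,x}\tilde f_i\varphi\geq\rho/\beta-2\delta$. For each $\omega$ we apply Lemma~\ref{reg1} to the functions $\varphi_a(x):=\one\big((a,x\cap C)\in S\big)\gamma_i^a(\omega,x)$, which depend only on $C\cup Q_i(\omega)$. We deduce that
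$$\frac\rho\beta-3\delta\leq\EE_{(a,u)}\,\one\big((a,u)\in S\big)\,m_i(a,u)\leq\rho\Big(\frac1\beta-\varepsilon\Big),$$
that is, $\rho\leq3\delta/\varepsilon$. By~(\ref{error}), the probability that $b(a,u)>\varepsilon/2$ is at most $2(c+5)\delta/\varepsilon$. So the probability that one of the $c+1$ required inequalities fails is at most $(5c+10)\delta/\varepsilon\leq15/16$.

\step{5} We pass from $q$ to $p$.

Fix a pair $(a,u)$ from Step~4. Let $z\sim\mu_{q/p}^W$, and for $x\subseteq W$ define
$$P_i(\omega):=Q_i(\omega)\setminus C,\qquad g_i(\omega,x):=\EE_z\,\gamma_i^a\big(\omega,u\cup(x\cap z)\big).$$
Property (i) is clear. Since $C_0\subseteq C$, we have $\PP_\omega(v\in P_i(\omega))\leq\delta/D$ for all $v$. For $j\neq i$ the set $P_j(\omega_j)$ has at most $D$ elements and is independent of $\omega_i$, so it meets $P_i(\omega_i)$ with probability at most $\delta$. This proves~(ii).

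Now let $x\sim\mu_p^W$. Then $x\cap z\sim\mu_q^W$, so the mean of $g_i$ equals $m_i(a,u)$, which proves~(iii). With probability at least $1-c^2\delta$ the sets $P_1(\omega_1),\ldots,P_c(\omega_c)$ are pairwise disjoint, in which case
$$\prod_{i=1}^cg_i(\omega_i,x)=\EE_z\prod_{i=1}^c\gamma_i^a\big(\omega_i,u\cup(x\cap z)\big).$$
Moreover, if $u\cup x\notin\II(\bom)$, then $u\cup(x\cap z)\notin\II(\bom)$, because $\II(\bom)$ is increasing. Hence the expectation in~(iv) is at most $b(a,u)+c^2\delta\leq\varepsilon$.
\end{proof}

It remains to apply Proposition~\ref{key} repeatedly. It is essential that $N(\varepsilon)$ does not depend on $V$. This allows us to choose the accuracy of each application in advance, according to the sizes of all sets that the later applications will produce.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R$ be as in Lemma~\ref{pair} and put $\eta:=(\theta/2)^c/(5c^2)$. Set $L_R:=0$, and for $s=R,R-1,\ldots,1$ define
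$$\varepsilon_s:=\eta\,2^{-L_s},\qquad L_{s-1}:=L_s+N(\varepsilon_s).$$
None of these numbers depends on $n$ or $k$. Let $n\geq\alpha k$. Since $p_0\alpha>1$, Chebyshev's inequality shows that, if $k$ is sufficiently large, then (\ref{large}) holds for all $\varepsilon\in\{\varepsilon_1,\ldots,\varepsilon_R\}$ and all $V\subseteq[n]$ with $|V|\geq n-L_0$.

Assume that the edges of $\KG(n,k)$ are colored with $c$ colors and that all color classes have fractional chromatic number at most $\beta$. Let $W_0:=[n]$. For $s=1,\ldots,R$ in turn, apply Proposition~\ref{key} with $V=W_{s-1}$ and $\varepsilon=\varepsilon_s$. Denote the outcome by $u_s$, $C_s$, $W_s=W_{s-1}\setminus C_s$, $P_i^s(\omega)$, and $g_i^s$. This is possible, since $|C_1|+\cdots+|C_R|\leq L_0$. Extend $g_i^s$ to $\Omega_i\times2^{[n]}$ by the rule $g_i^s(\omega,x):=g_i^s(\omega,x\cap W_s)$.

As $\varepsilon_s\leq\theta\leq1/\beta-m_0$, property~(iii) allows us to use Lemma~\ref{pair} with $V=[n]$. So there exist $s<t$ such that
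\begin{equation}\label{compatible}
\prod_{i=1}^c\kappa_i(s,t)\geq(\theta/2)^c=5c^2\eta.
\end{equation}
Let $Z:=W_s\setminus W_t=C_{s+1}\cup\cdots\cup C_t$. The set $Z$ and all sets $P_i^t(\omega)$ have at most $L_s$ elements. For $(x,y)\sim\nu_p^{[n]}$ consider the quantity
$$\Sigma:=\EE_{\bom,(x,y)}\prod_{i=1}^cg_i^s(\omega_i,x\cap W_t)\,g_i^t(\omega_i,y\cap W_t).$$
We estimate it from both sides.

\step{1} $\Sigma\leq2\eta$.

The sets $C_s$, $C_t$, $W_t$ are pairwise disjoint, and $x\cap y=\emptyset$. Hence the sets $X:=u_s\cup(x\cap W_t)$ and $Y:=u_t\cup(y\cap W_t)$ are disjoint. By~(\ref{intersecting}), at least one of them is not in $\II(\bom)$. Consequently,
$$\Sigma\leq\EE\,\one\big(X\notin\II(\bom)\big)\prod_{i=1}^cg_i^s(\omega_i,x\cap W_t)+\EE\,\one\big(Y\notin\II(\bom)\big)\prod_{i=1}^cg_i^t(\omega_i,y\cap W_t).$$
The second term is at most $\varepsilon_t\leq\eta$ by~(iv). In the first term, the distribution of $x\cap W_t$ is $\mu_p^{W_s}$ conditioned on avoiding $Z$. The condition has probability $(1-p)^{|Z|}\geq2^{-L_s}$, so (iv) shows that the first term is at most $2^{L_s}\varepsilon_s=\eta$.

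\step{2} $\Sigma\geq3c^2\eta$.

Call $\bom$ \emph{good} if the $c$ sets $P_i^s(\omega_i)\cup P_i^t(\omega_i)$ are pairwise disjoint and none of them meets $Z$. We use~(ii) to bound the probability that this fails. For $i\neq j$, the sets $P_i^s(\omega_i)$ and $P_j^s(\omega_j)$ meet with probability at most $\varepsilon_s\leq\eta$, and the same holds with $t$ in place of $s$. The set $P_i^s(\omega_i)$ meets any given set of at most $L_s$ elements with probability at most $L_s\varepsilon_s\leq\eta$. This applies to $Z$, and by independence also to $P_j^t(\omega_j)$ for $j\neq i$. Finally, $P_i^t(\omega_i)\subseteq W_t$ never meets $Z$. So $\bom$ fails to be good with probability at most $2\binom c2\eta+c^2\eta\leq2c^2\eta$.

If $\bom$ is good, then the intersections with $W_t$ in the definition of $\Sigma$ can be omitted, and the factors for different $i$ depend on disjoint sets of coordinates. Hence the expectation over $(x,y)$ equals
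$$\prod_{i=1}^c\EE_{(x,y)}\,g_i^s(\omega_i,x)g_i^t(\omega_i,y).$$
This product lies in $[0,1]$ for every $\bom$, and its mean over all $\bom$ is $\prod_i\kappa_i(s,t)$, since $\omega_1,\ldots,\omega_c$ are independent. By~(\ref{compatible}), $\Sigma\geq5c^2\eta-2c^2\eta$.

\medskip
The two steps contradict each other, so some color class has fractional chromatic number bigger than $\beta$.
\end{proof}

The corollary is deduced by the product construction from~\cite{bel,zhu}.

\begin{proof}[Proof of Corollary~\ref{ramsey}]
Pick a rational $\alpha'\in(\beta,\alpha]$. By Theorem~\ref{main}, there is a Kneser graph $K$ with $\chi_f(K)=\alpha'$ such that each coloring $\xi$ of its edges with $c$ colors has a color class $G_\xi$ with $\chi_f(G_\xi)>\beta$. Let $G$ be the direct product of all graphs $G_\xi$. Then $\chi_f(G)>\beta$ by Theorem~\ref{zhu}.

Let $H$ be obtained from $K$ by replacing each vertex with an independent set of size $N$, and each edge with a complete bipartite graph. Then $\chi_f(H)=\alpha'$. Color the edges of $H$ with $c$ colors. If $N$ is large enough, we can apply the bipartite Ramsey theorem once for each edge of $K$, and shrink the independent sets to size $|V(G)|$ so that each of the complete bipartite graphs becomes monochromatic. This defines a coloring $\xi$ of $K$. The projection $G\to G_\xi$ is a homomorphism, and its fibers have at most $|V(G)|$ elements, so it lifts to a monochromatic copy of $G$ in $H$. In particular, $\chi_f(G)\leq\chi_f(H)$.
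\end{proof}

\end{document}
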